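\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof.}\hspace{2ex}}
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rep}{\mathrm{Rep}\,}

\title{\bf Reductivity, $R$-matrices and a Wedderburn theorem for meromorphic open-string vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
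\maketitle

\begin{abstract}
Let $V$ be a meromorphic open-string vertex algebra of strong CFT type with a central conformal vector. We call $V$ holomorphic if every weak left $V$-module is a direct sum of copies of $V$. We prove that $V$ is holomorphic if and only if it is obtained from a holomorphic vertex operator superalgebra, with an action of a supergroup $G$, by applying a not necessarily symmetric fiber functor on the representations of $G$. The main step is to show that complete reducibility by itself forces the vertex operators to commute up to a constant involutive solution of the Yang--Baxter equation. The same structure theorem holds when complete reducibility into copies of $V$ is required only of modules generated in integral weight. As applications, we show that a holomorphic vertex operator algebra with no weight $1$ elements has only finitely many such noncommutative forms, while the $E_8$ lattice algebra has uncountably many. The latter can have arbitrarily large weight $1$ subspaces, characters that are not modular invariant, and derivations that are not zero modes.
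\end{abstract}

\section{Introduction}

Two classical theorems describe complete reducibility for a finite-dimensional complex associative algebra. Hochschild's theorem detects it by the first cohomology. Wedderburn's theorem says what the algebras with this property are.

Meromorphic open-string vertex algebras were introduced by Huang \cite{H}. They are related to vertex algebras as associative algebras are related to commutative ones. Huang and Qi \cite{HQ} gave a sufficient condition, in terms of the first cohomology, for the complete reducibility of their left modules satisfying a composability condition. Qi \cite{Q3} continued this work with a study of extensions of left modules. In the commutative case, much is now known about the consequences of reductivity. Qi \cite{Q2} computed first cohomologies in the basic examples. Han \cite{Ha} proved that the derivations of a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type are zero modes. Dong, Gao, Ren and Zhu \cite{DGRZ} derived $C_2$-cofiniteness from rationality under finite strong generation. To our knowledge, no analogue of Wedderburn's theorem was known in the noncommutative case. In this paper we prove one for the algebras that play the role of simple algebras, namely those with a single irreducible module.

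Here is a more precise account. Let $V$ be a conformal meromorphic open-string vertex algebra (Definition \ref{conformal}). We say that $V$ is \emph{holomorphic} if every weak left $V$-module is a direct sum of copies of $V$. We say that it is \emph{integrally holomorphic} if this is required only of modules generated by an eigenvector of $L(0)$ with an integral eigenvalue. Now let an affine supergroup $G$ act on a $\Z$-graded vertex operator superalgebra $U$. The weight spaces of $U$ are representations of $G$ and the components of its vertex operator map are $G$-maps. Applying a fiber functor to these data gives a meromorphic open-string vertex algebra, which we call a \emph{quantum form} of $U$. The fiber functor need not preserve the symmetry or the dimensions. Our main theorem (Theorem \ref{main}) states that $V$ is holomorphic if and only if it is a quantum form of a holomorphic vertex operator superalgebra, and that the same is true with ``integrally holomorphic'' in both places.

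No relation between $Y(a,z_1)Y(b,z_2)$ and products in the opposite order is assumed, except for the conformal vector. We obtain such a relation from reductivity as follows. By rationality, a vertex operator standing to the left of a product can be continued to the origin. The resulting functions are the matrix coefficients of a weak left module. Decomposing this module moves the operator to the right end of the product, and a twisted cyclicity of the vacuum functional brings it around to the left end again. It has then passed one more operator, and this gives an $R$-matrix.

We then determine how far the commutative theory survives. If $U$ is a holomorphic vertex operator algebra with $U_{(1)}=0$, such as the moonshine module, then $U$ has finitely many quantum forms, all with the character of $U$. By contrast, for every even $n\geq 4$ there are uncountably many holomorphic algebras $V$ of central charge $8$ with $\dim V_{(1)}=n^2+56n+132$. The conclusions of Zhu's modular invariance theorem \cite{Z} and of Han's theorem both fail for them. In particular, the converse conjectured at the end of Section 5 of \cite{HQ} fails for these algebras already with coefficients in $V$.

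Several of our tools are known. Etingof and Kazhdan \cite{EK} showed that the Yang--Baxter equation follows from an exchange relation and a nondegeneracy property; see also Li \cite{L}. Our injectivity lemma follows an argument of Dong and Mason \cite{DM}. The recovery of a group and of Bose and Fermi fields from permutation statistics is the idea of Doplicher and Roberts \cite{DR}, and we carry it out with Deligne's theorem \cite{D}. Twisting vertex algebras by bialgebras is a known source of quantum vertex algebras \cite{JKLT}. The fiber functors in our examples go back to Gurevich \cite{G}, Dubois-Violette and Launer \cite{DL} and Bichon \cite{B1}, and related $R$-matrices occur in the parastatistics of \cite{WH}. The new points are the derivation of the exchange relation from reductivity and the resulting classification.

We also state what is not proved here. Our hypothesis involves modules whose weights need not be bounded below, so it is stronger than the corresponding hypothesis on the left modules of \cite{HQ}. We do not classify reductive algebras having several irreducible modules with integral weights. Nor do we settle whether every rational vertex operator algebra is $C_2$-cofinite.

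The paper is arranged as follows. Section 2 contains the definitions and some preliminary lemmas. In Section 3 we construct a weak left module from correlation functions, and in Section 4 we use it to construct the $R$-matrix. Section 5 shows that our reductivity conditions are preserved by a change of fiber functor. The main theorem is proved in Section 6 and the applications are given in Section 7.

\section{Meromorphic open-string vertex algebras and weak left modules}

We use the definition of meromorphic open-string vertex algebra in \cite[Section 2]{HQ}, including the pole-order condition. Write $Y(a,x)=\sum_{k\in\Z}a_kx^{-k-1}$ and $D=D_V$.

\begin{defn}\label{conformal}
{\rm A meromorphic open-string vertex algebra $V=\coprod_{n\in\N}V_{(n)}$ is \emph{conformal} if $\dim V_{(n)}<\infty$, $V_{(0)}=\C\one$, and $V$ is equipped with $\omega\in V_{(2)}$ such that:
\begin{enumerate}
\item The operators $L(n)=\omega_{n+1}$ satisfy the Virasoro relations, $L(0)$ is the grading operator, $L(-1)=D$ and $L(1)V_{(1)}=0$.
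\item $Y(\omega,x)a=e^{xD}Y(a,-x)\omega$ for $a\in V$.
\end{enumerate}}
\end{defn}

In this paper, a vertex operator algebra or superalgebra is always $\Z$-graded and conformal in this sense. From now on $V$ is conformal.

Let $[a^1(z_1)\cdots a^k(z_k)]$ be the $\overline{V}$-valued rational function to which the series $Y(a^1,z_1)\cdots Y(a^k,z_k)\one$ converges. We use two standard properties (see \cite{HQ} and \cite{Q1}). First, its only possible poles are $z_i=z_j$, of orders at most numbers $p(a^i,a^j)$ that do not depend on the other entries. Second, its expansion in the difference of two adjacent variables is
\begin{equation}\label{ope}
[\cdots a(z)b(y)\cdots]=\sum_{k\in\Z}[\cdots (a_kb)(y)\cdots](z-y)^{-k-1}.
\end{equation}

\begin{lemma}\label{replace}
For $a,b,a^i,b^i\in V$, the identity $[a(z)b(y)]=\sum_i[b^i(y)a^i(z)]$ is equivalent to
\begin{equation}\label{skew}
Y(a,x)b=\sum_ie^{xD}Y(b^i,-x)a^i.
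\end{equation}
It implies $[\cdots a(z)b(y)\cdots]=\sum_i[\cdots b^i(y)a^i(z)\cdots]$ for any choice of the other entries.
\end{lemma}
\pf
Put $x=z-y$. By (\ref{ope}) and the $D$-derivative property, the expansions in $x$ of the two sides of the last identity are obtained by inserting at $y$ the two sides of (\ref{skew}). When there are no other entries, this insertion is injective by the creation property.
\epf

In particular, $\omega(z)$ can be moved to any position in a bracket. Taking residues gives the usual formula
\begin{equation}\label{vir}
[L(j),Y(a,x)]=\sum_{i\in\N}\binom{j+1}{i}x^{j+1-i}Y(L(i-1)a,x).
\end{equation}

\begin{defn}
{\rm A \emph{weak left $V$-module} is a vector space $W$ with a linear map $Y_W:V\otimes W\to W((x))$ such that $Y_W(\one,x)=1_W$ and the following holds. For $a\in V$ and $w\in W$ there is $l\in\N$ such that
\begin{equation}\label{wa}
(x+y)^lY_W(a,x+y)Y_W(b,y)w=(x+y)^lY_W(Y(a,x)b,y)w
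\end{equation}
for all $b\in V$. We say that $V$ is \emph{holomorphic} if every weak left $V$-module is a direct sum of copies of $V$. We say that $V$ is \emph{integrally holomorphic} if this is true of every weak left $V$-module generated by an eigenvector of $L(0)$ with an integral eigenvalue.}
\end{defn}

\begin{rema}\label{hq}
{\rm A vertex operator algebra is holomorphic in this sense exactly when it is rational and $C_2$-cofinite and is its only irreducible module \cite{ABD}. A regular vertex operator algebra that is its only irreducible module with integral weights, such as the $A_1$ lattice algebra, is integrally holomorphic.

A left module $W$ in the sense of \cite{HQ} is a weak left module, by the pole-order condition. If $V$ is holomorphic, then $W\simeq V\otimes\ker L(0)$, so $W$ is a direct sum of irreducible graded submodules. As in the proof of Theorem 5.3 of \cite{HQ}, a submodule here is a graded subspace invariant under the vertex operators.}
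\end{rema}

\begin{lemma}\label{inj}
Let $V$ be integrally holomorphic. Then $V$ is an irreducible left $V$-module, and for each $k\geq1$ the linear map on $V^{\otimes k}$ given by $a^1\otimes\cdots\otimes a^k\mapsto[a^1(z_1)\cdots a^k(z_k)]$ is injective.
\end{lemma}
\pf
Let $E$ be a vector space and let $V$ act on the first factor of $V\otimes E$. A nonzero submodule contains an eigenvector of $L(0)$, and hence a copy of $V$. It therefore contains a nonzero element $\one\otimes e$ of weight $0$. For $E=\C$ this gives the irreducibility.

Let $K$ be the kernel of the map $a\otimes b\mapsto Y(a,y)b$ on $V\otimes V$. By (\ref{wa}), $K$ is a submodule for the action on the first factor. It contains no nonzero element $\one\otimes b$, so $K=0$.

Now suppose that $\sum_ia^i\otimes t^i\in V\otimes V^{\otimes(k-1)}$ is mapped to $0$, with the $a^i$ linearly independent. Take any coefficient in $z_2,\dots,z_k$ and use $K=0$. We see that every $t^i$ is mapped to $0$. The result follows by induction on $k$.
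\epf

Let $\epsilon:\overline V\to V_{(0)}=\C$ be the projection, and put
$$\langle a^1(z_1)\cdots a^k(z_k)\rangle=\epsilon[a^1(z_1)\cdots a^k(z_k)].$$
Let $Q_m=V_{(m)}\cap\ker L(1)$. Since $V_{(0)}=\C\one$ and $L(1)V_{(1)}=0$, the representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{qp}
V=\C\one\oplus\coprod_{m\geq1,\;j\geq0}D^jQ_m.
\end{equation}
The operators $L(-1)$, $L(0)$, $L(1)$ annihilate $\one$ and $\epsilon$. So by (\ref{vir}), the functions $\langle\cdots\rangle$ are M\"obius covariant. In particular, two-point functions between $Q_m$ and $Q_n$ vanish for $m\neq n$, and
$$\langle u(x)v(y)\rangle=B(u,v)(x-y)^{-2m}\qquad(u,v\in Q_m)$$
for a bilinear form $B$ on $Q_m$. This form need not be symmetric. Likewise, suppose that elements of $Q_m$, $Q_n$, $Q_k$ are inserted at $x$, $y$, $z$, in any order. Then their three-point function is a constant multiple of
\begin{equation}\label{three}
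(x-y)^{k-m-n}(x-z)^{n-m-k}(y-z)^{m-n-k}.
\end{equation}

\begin{lemma}\label{cyclic}
Suppose that $V$ is an irreducible left $V$-module.
\begin{enumerate}
\item The form $B$ is nondegenerate on each $Q_m$, and the form $\epsilon(a_{2n-1}b)$ is nondegenerate on each $V_{(n)}$.
\item If $u\in V$ and $\langle u(y)a(z)\rangle=0$ for all $a\in V$, then $u=0$.
\item There is a linear automorphism $\nu$ of $Q_m$ such that
$$\langle b(x)a(z)v(y)\rangle=\langle(\nu v)(y)b(x)a(z)\rangle$$
for $v\in Q_m$ and $a,b\in V$.
\end{enumerate}
\end{lemma}
\pf
The elements $v$ such that $\epsilon(Y(a,x)v)=0$ for all $a$ form a left submodule, by (\ref{wa}). It does not contain $\one$, so it is $0$. By (\ref{qp}), the form $B$ has no right kernel. It is therefore nondegenerate, because $\dim Q_m<\infty$.

The rest of Parts 1 and 2 follows from (\ref{qp}) by differentiating the two-point functions. Indeed, for $m\geq1$ no derivative of $(x-y)^{-2m}$ vanishes, and derivatives of different orders are linearly independent.

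Define $\nu$ by $B(u,v)=B(\nu v,u)$. Then $\langle u(z)v(y)\rangle=\langle(\nu v)(y)u(z)\rangle$ for $u$ in any $Q_n$, and hence, by differentiation, for all $u\in V$. Take $u=b_ka$ and use (\ref{ope}) to obtain Part 3.
\epf

\section{A weak left module constructed from correlation functions}

In this section we need no reductivity. Fix $c\in Q_n$ and $v'\in V_{(m)}^*$ such that $v'$ vanishes on $DV$. For $a^1,\dots,a^k\in V$ put
\begin{equation}\label{Phi}
\Phi(a^1,z_1;\dots;a^k,z_k)=\langle v',[c(0)a^1(z_1)\cdots a^k(z_k)]\rangle.
\end{equation}
Note that $c$ is located at the origin but stands at the \emph{left} end of the product.

\begin{prop}\label{module}
There are a weak left $V$-module $W$, an element $w_0$ generating $W$ and a linear functional $\lambda$ on $W$ with the following properties:
\begin{enumerate}
\item The series $\lambda(Y_W(a^1,z_1)\cdots Y_W(a^k,z_k)w_0)$ is the expansion of (\ref{Phi}) in the region $|z_1|>\cdots>|z_k|>0$.
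\item $L(0)w_0=nw_0$, $L(1)w_0=0$ and $\lambda\circ L(-1)=0$.
\end{enumerate}
\end{prop}
\pf
Let $\TT$ be the tensor algebra of $V\otimes\C[t,t^{-1}]$, and put $Y_{\TT}(a,z)=\sum_j(a\otimes t^j)z^{-j-1}$. Define $\lambda:\TT\to\C$ by requiring $\lambda(Y_{\TT}(a^1,z_1)\cdots Y_{\TT}(a^k,z_k))$ to be the expansion in Part 1. Let $I$ be the left ideal $\{s\in\TT\mid\lambda(\TT s)=0\}$. Put $W=\TT/I$ and $w_0=1+I$, and let $Y_W$ be induced by left multiplication. Part 1 and the identity property are clear.

We first bound the poles. Let $s=(b^1\otimes t^{j_1})\cdots(b^r\otimes t^{j_r})$. Expand
$$\Phi(a^1,z_1;\dots;a^k,z_k;b^1,y_1;\dots;b^r,y_r)$$
in the region $|z_i|>|y_1|>\cdots>|y_r|>0$, and let $\Phi_s(a^1,z_1;\dots;a^k,z_k)$ be the coefficient of $\prod_hy_h^{-j_h-1}$. The factors of the denominator involving only the $y_h$ can be taken to be
$$\prod_hy_h^{p(c,b^h)}\prod_{h<h'}(y_h-y_{h'})^{p(b^h,b^{h'})}.$$
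This polynomial is homogeneous, of a degree $N$ that does not depend on the $a^i$. After multiplication by it, the function is a power series in the $y_h$. Only the terms of this power series of total degree $K=N-\sum_h(j_h+1)$ contribute to $\Phi_s$.

It follows that $\Phi_s$ is a rational function with the only possible poles $z_i=z_j$ and $z_i=0$. The first has order at most $p(a^i,a^j)$. The second has order at most
$$l(a^i,s)=p(c,a^i)+\sum_hp(a^i,b^h)+\max(K,0),$$
which does not depend on the other $a^j$. Moreover, $\Phi_s$ still satisfies (\ref{ope}), and its expansion is $\lambda(Y_{\TT}(a^1,z_1)\cdots Y_{\TT}(a^k,z_k)s)$. The bound in the last variable shows that $(a\otimes t^j)s\in I$ for $j\geq l(a,s)$. This proves the lower truncation.

Next we prove (\ref{wa}) for $w=s+I$ with $l=l(a,s)$. Let $b\in V$, $p=p(a,b)$ and $s'\in\TT$. By the bounds above,
$$g(z,y)=z^l(z-y)^p\lambda(s'Y_{\TT}(a,z)Y_{\TT}(b,y)s)$$
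belongs to $\C[[z,y]][y^{-1}]$. Substituting $z=x+y$, we obtain
$$g(x+y,y)=(x+y)^lx^p\lambda(s'Y_{\TT}(a,x+y)Y_{\TT}(b,y)s).$$
On the other hand, (\ref{ope}) for the last two entries of $\Phi_s$ gives
$$g(x+y,y)=(x+y)^lx^p\lambda(s'Y_{\TT}(Y(a,x)b,y)s).$$
Cancel $x^p$. Since $s'$ is arbitrary, (\ref{wa}) holds in $W$.

It remains to prove Part 2. Suppose that $\omega(y)$ is the last entry in (\ref{Phi}). We can move it to the immediate left of $c(0)$. By (\ref{ope}), the coefficient of $y^{-j-2}$ at $y=0$ is then (\ref{Phi}) with $c$ replaced by $L(j)c$. Hence $L(0)w_0=nw_0$ and $L(1)w_0=0$. If instead $a^1=\omega$, we again move it to the left of $c(0)$. The coefficient of $z_1^{-1}$ at $z_1=\infty$ is $\langle v',D[c(0)a^2(z_2)\cdots]\rangle=0$. Hence $\lambda\circ L(-1)=0$.
\epf

\section{An $R$-matrix constructed from complete reducibility}

In this section $V$ is integrally holomorphic. Let $\mu_k:V\otimes V\to V$ be the map $a\otimes b\mapsto a_kb$.

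\begin{thm}\label{exchange}
There is a unique linear map $R:V\otimes V\to V\otimes V$ such that
\begin{equation}\label{R}
[a(x)b(y)]=\sum_i[b^i(y)a^i(x)]\qquad\mbox{when }R(a\otimes b)=\sum_ib^i\otimes a^i.
\end{equation}
It maps $V_{(m)}\otimes V_{(n)}$ to $V_{(n)}\otimes V_{(m)}$.
\end{thm}
\pf
The uniqueness follows from Lemma \ref{inj}. For the existence, let $v\in Q_m$ and $c\in Q_n$ with $m,n\geq1$. Let $v'$ be the functional equal to $B(v,\cdot)$ on $Q_m$ and to $0$ on the other summands of (\ref{qp}). Then
\begin{equation}\label{limit}
\langle v',u\rangle=\lim_{x\to\infty}x^{2m}\epsilon(Y(v,x)u)\qquad(u\in V).
\end{equation}
Take $W$, $w_0$ and $\lambda$ from Proposition \ref{module}. Since $L(0)w_0=nw_0$, the module $W$ is a direct sum of copies of $V$. Let $c^1,\dots,c^r\in V$ be the nonzero components of $w_0$, and let $\lambda_i$ be the restriction of $\lambda$ to the corresponding copy. By Proposition \ref{module}, we have $c^i\in Q_n$, $\lambda_i(DV)=0$ and
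$$\langle v',[c(0)a(z)]\rangle=\sum_i\lambda_i(Y(a,z)c^i)\qquad(a\in V).$$

For $a\in V_{(k)}$, the left-hand side is a multiple of $z^{m-n-k}$. The coefficient of this power on the right-hand side involves only the restrictions of the $\lambda_i$ to $V_{(m)}$. So we may replace the $\lambda_i$ by these restrictions. By Lemma \ref{cyclic}, they are the functionals $(v^i)'$ for some $v^i\in Q_m$. Using (\ref{limit}), we obtain
$$\lim_{x\to\infty}x^{2m}\langle v(x)c(0)a(z)\rangle
=\lim_{x\to\infty}x^{2m}\sum_i\langle v^i(x)a(z)c^i(0)\rangle.$$

For $a\in Q_k$, all these three-point functions are multiples of (\ref{three}), and the limit determines the multiple. Thus the first equality in
\begin{equation}\label{move}
\langle v(x)c(y)a(z)\rangle=\sum_i\langle v^i(x)a(z)c^i(y)\rangle
=\sum_i\langle(\nu c^i)(y)v^i(x)a(z)\rangle
\end{equation}
holds for $a\in Q_k$, and by differentiation for all $a\in V$. The second equality is Part 3 of Lemma \ref{cyclic}.

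Now expand the two ends of (\ref{move}) in $\xi=x-y$ and apply Part 2 of Lemma \ref{cyclic}. This gives
$$Y(v,\xi)c=\sum_ie^{\xi D}Y(\nu c^i,-\xi)v^i.$$
By Lemma \ref{replace}, (\ref{R}) holds with $R(v\otimes c)=\sum_i\nu c^i\otimes v^i$. Differentiating in $x$ and $y$, we see that it also holds with
$$R(D^jv\otimes D^hc)=\sum_iD^h\nu c^i\otimes D^jv^i.$$
When one of the factors is $\one$, we take $R$ to be the flip. By (\ref{qp}), this defines $R$ on $V\otimes V$.
\epf

\begin{prop}\label{ybe}
The map $R$ is the flip when one of the factors is $\one$ or $\omega$. It satisfies
$$R^2=1,\qquad R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad
R(\mu_k\otimes1)=(1\otimes\mu_k)R_{12}R_{23}.$$
\end{prop}
\pf
The first assertion follows from the uniqueness of $R$. By Lemma \ref{replace}, we can use $R$ to exchange adjacent entries in any bracket. Exchanging two entries twice gives $R^2=1$, by Lemma \ref{inj}. Reversing three entries in the two possible ways gives the braid relation, by the same lemma.

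Finally, move $c(z)$ to the left end of $[a(x)b(y)c(z)]$ and take the coefficient of $(x-y)^{-k-1}$. We obtain an expression of the form (\ref{R}) for $[(a_kb)(y)c(z)]$, with the tensor $(1\otimes\mu_k)R_{12}R_{23}(a\otimes b\otimes c)$. The last identity now follows from Lemma \ref{inj}.
\epf

\section{Change of fiber functor and complete reducibility}

By a tensor category we mean an essentially small rigid abelian $\C$-linear monoidal category in which the endomorphisms of the unit object are scalars. A \emph{fiber functor} is an exact faithful linear monoidal functor to finite-dimensional vector spaces. It is not required to respect a braiding.

We need the following theorem on Hopf--Galois objects (see \cite{U} and \cite{B2}). Let $F$ and $F'$ be fiber functors on a tensor category $\CC$. Then there are a nonzero unital associative algebra $A$ and natural linear maps
$$\delta_X:F'(X)\to F(X)\otimes A$$
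with two properties. First, they preserve the unit, and $\delta_{X\otimes X'}(x\otimes x')=\delta_X(x)\delta_{X'}(x')$, where the components in $A$ are multiplied in this order. Second, the maps
\begin{equation}\label{galois}
\begin{array}{ll}
A\otimes F'(X)\to F(X)\otimes A,\quad&\alpha\otimes x\mapsto\alpha\,\delta_X(x),\\
F'(X)\otimes A\to F(X)\otimes A,&x\otimes\alpha\mapsto\delta_X(x)\,\alpha
\end{array}
\end{equation}
are bijective. Their inverses come from the two duals of $X$.

Let $\VV$ consist of objects $\VV_{(n)}$ of $\CC$ for $n\in\N$, where $\VV_{(0)}$ is the unit object, together with morphisms $\mu_k:\VV_{(m)}\otimes\VV_{(n)}\to\VV_{(m+n-k-1)}$ and $\omega:\VV_{(0)}\to\VV_{(2)}$. Objects with negative index are $0$. Put $U=F(\VV)$ and $V=F'(\VV)$, with the induced operations.

\begin{thm}\label{transfer}
If $U$ is a conformal meromorphic open-string vertex algebra, then so is $V$. If in addition $U$ is holomorphic, or integrally holomorphic, then so is $V$.
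\end{thm}
\pf
Define vertex operators on $U\otimes A$ by
$$Y(u\otimes\alpha,x)(u'\otimes\alpha')=Y(u,x)u'\otimes\alpha\alpha'.$$
This is a meromorphic open-string vertex algebra, possibly not grading restricted, and it inherits the pole-order condition from $U$. The maps $\delta$ identify $V$ with a graded subalgebra containing $\one\otimes1$ and $\omega\otimes1$. This proves the first assertion. By (\ref{galois}),
\begin{equation}\label{free}
U_{(n)}\otimes A=AV_{(n)}\simeq A\otimes V_{(n)},\qquad
U_{(n)}\otimes A=V_{(n)}A\simeq V_{(n)}\otimes A.
\end{equation}
The second formula shows that $U\otimes A$ is a direct sum of copies of $V$ as a left $V$-module.

Assume from now on that $U$ is integrally holomorphic. We show that $V$ is an irreducible left $V$-module. Let $J\subset V$ be a nonzero left submodule. It is graded, since it is invariant under $L(0)$. By (\ref{free}), $AJ\simeq A\otimes J$ is a nonzero left $U$-submodule of $U\otimes A$. By the proof of Lemma \ref{inj}, it contains a nonzero element of weight $0$. Hence $\one\in J$ and $J=V$.

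Let $W$ be a weak left $V$-module. We make $A\otimes W$ a weak left $U\otimes A$-module. For $\xi\in U\otimes A$ and $\alpha\in A$, use (\ref{free}) to write $\xi\alpha=\sum_j\alpha_jv^j$ with $v^j\in V$, and put
$$Y(\xi,x)(\alpha\otimes w)=\sum_j\alpha_j\otimes Y_W(v^j,x)w.$$
The identity property and the lower truncation are clear.

To verify (\ref{wa}), let $\xi\in U_{(n)}\otimes A$ and $\eta\in U\otimes A$, and let $\{e^i\}$ be a basis of $V_{(n)}$. Write $\eta\alpha=\sum_j\beta_jv^j$ and $\xi\beta_j=\sum_i\gamma_{ji}e^i$. Then
\begin{align*}
Y(\xi,x+y)Y(\eta,y)(\alpha\otimes w)&=\sum_{i,j}\gamma_{ji}\otimes Y_W(e^i,x+y)Y_W(v^j,y)w,\\
Y(Y(\xi,x)\eta,y)(\alpha\otimes w)&=\sum_{i,j}\gamma_{ji}\otimes Y_W(Y(e^i,x)v^j,y)w.
\end{align*}
The second formula holds because $(Y(\xi,x)\eta)\alpha=\sum_jY(\xi\beta_j,x)v^j$. So (\ref{wa}) holds with any $l$ that works for the finitely many pairs $(e^i,w)$. This $l$ does not depend on $\eta$. The actions of $U$ and $A$ on $A\otimes W$ commute, and $1\otimes W$ is a $V$-submodule isomorphic to $W$.

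Suppose that $A\otimes W$ is a direct sum of copies of $U$. Then it is $U\otimes E$, where the $A$-module $E$ is the kernel of $L(0)$. It is thus a quotient of a direct sum of copies of $U\otimes A$. Hence $W$ is a subquotient of a direct sum of copies of the irreducible module $V$, and is itself such a direct sum.

The supposition always holds when $U$ is holomorphic. Now let $U$ be integrally holomorphic, and let $W$ be generated by an element $w$ with $L(0)w=nw$, $n\in\Z$. The $U$-submodule generated by $A\otimes w$ is invariant under $A$. So it contains $1\otimes W$ and is all of $A\otimes W$. Since $L(0)$ acts as $n$ on $A\otimes w$, the $U$-module $A\otimes W$ is a sum of copies of the irreducible module $U$. So the supposition holds in this case too.
\epf

The theorem is symmetric in $F$ and $F'$, so its converse also holds.

\section{The main theorem}

\begin{defn}
{\rm Let $U$ be a vertex operator superalgebra. A \emph{quantum form} of $U$ is an algebra $F'(\VV)$ as in Section 5 such that $\CC$ is symmetric and $U=F(\VV)$ for a symmetric fiber functor $F$ from $\CC$ to super vector spaces.}
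\end{defn}

By Tannaka duality, such a $\CC$ is the category of representations of an affine supergroup $G$ on which a distinguished element acts by the parity. Thus a quantum form is given by an action of $G$ on $U$ fixing $\omega$, together with a fiber functor on this category.

We use Deligne's theorem \cite{D} in the following form. Let $\CC$ be a finitely generated symmetric tensor category. Assume that for each object $X$ there is a number $N$ such that $X^{\otimes k}$ has length at most $N^k$ for all $k$. Then $\CC$ has a symmetric fiber functor to super vector spaces, and this functor is unique up to isomorphism. By the uniqueness, such functors can be chosen compatibly on an increasing sequence of subcategories. So the existence holds for countably generated categories as well.

\begin{thm}\label{main}
Let $V$ be a conformal meromorphic open-string vertex algebra.
\begin{enumerate}
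\item $V$ is holomorphic if and only if it is a quantum form of a holomorphic vertex operator superalgebra.
\item $V$ is integrally holomorphic if and only if it is a quantum form of an integrally holomorphic vertex operator superalgebra.
\end{enumerate}
\end{thm}
\pf
By Theorem \ref{transfer} and its converse, we need only show that an integrally holomorphic $V$ is a quantum form of some vertex operator superalgebra.

Let $\{e^i\}$ be a basis of $V_{(n)}$ and put $P_{ij}=\epsilon(e^i_{2n-1}e^j)$. The matrix $P$ is invertible by Lemma \ref{cyclic}. Let $\kappa_n:\C\to V_{(n)}\otimes V_{(n)}$ send $1$ to $\sum_{i,j}(P^{-1})_{ij}e^i\otimes e^j$.

Let $\DD$ be the linear monoidal category whose objects are the words $V_{(n_1)}\otimes\cdots\otimes V_{(n_k)}$. Its morphisms are the linear maps generated by the following ones:
\begin{itemize}
\item the restrictions of $R$ and of the $\mu_k$ to pairs of weight spaces;
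\item the maps $\one:\C\to V_{(0)}$, $\epsilon:V_{(0)}\to\C$ and $\omega:\C\to V_{(2)}$;
\item the maps $\kappa_n$.
\end{itemize}
Each $V_{(n)}$ is self-dual in $\DD$, so $\DD$ is rigid.

Composites of $R$ give maps $X\otimes X'\to X'\otimes X$ for all objects of $\DD$. We claim that they form a symmetric braiding. By Proposition \ref{ybe}, the only point left to check is their naturality with respect to $\kappa_n$. Fix $m$ and write
$$R(e^j\otimes b)=\sum_iu_{ij}b\otimes e^i\qquad(b\in V_{(m)}),$$
where $u=(u_{ij})$ is a square matrix over $\mathrm{End}\,V_{(m)}$. The last identity in Proposition \ref{ybe}, for $k=2n-1$, says that $u^tPu=P$. So $P^{-1}u^tP$ is a left inverse of $u$. In a finite-dimensional algebra it is also a right inverse. Thus $uP^{-1}u^t=P^{-1}$, which is the required naturality.

We now apply Tannaka reconstruction \cite{JS} to the rigid symmetric category $\DD$ and its tautological monoidal functor to vector spaces. The coend of this functor is a cotriangular Hopf algebra $H$, generated by the matrix coefficients of the $V_{(n)}$. The functor lifts to a symmetric monoidal functor from $\DD$ to the category $\CC$ of finite-dimensional $H$-comodules. Thus the weight spaces of $V$, the maps $\mu_k$ and $\omega$ form data $\VV$ in the symmetric tensor category $\CC$, and the braiding on the weight spaces is $R$. We have $V=F'(\VV)$, where $F'$ is the forgetful functor.

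The category $\CC$ is countably generated, and the length of $X^{\otimes k}$ is at most $(\dim F'(X))^k$. By Deligne's theorem, there is a symmetric fiber functor $F$ from $\CC$ to super vector spaces. By Theorem \ref{transfer}, with the two functors interchanged, $U=F(\VV)$ is a conformal meromorphic open-string vertex algebra.

By Lemma \ref{replace} and Theorem \ref{exchange}, we have
$$\mu_k=\sum_{j\in\N}\frac{(-1)^{k+j+1}}{j!}D^j\mu_{k+j}R$$
on each pair of weight spaces. The sum is finite and $D=\mu_0(\omega\otimes1)$, so this is an identity of morphisms in $\CC$. The functor $F$ takes $R$ to the signed flip. Hence $U$ satisfies the skew-symmetry of a vertex superalgebra. By Lemma \ref{replace} and the pole-order condition, its vertex operators are mutually local in the super sense. So $U$ is a vertex operator superalgebra, and $V$ is a quantum form of $U$.
\epf

\section{Applications to characters and the first cohomology}

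We first consider quantum forms of vertex operator algebras without currents.

\begin{cor}
Let $U$ be a holomorphic vertex operator algebra. Its quantum forms are the algebras $F'(U)$, where $F'$ is a fiber functor on $\Rep\Aut(U)$, and they are all holomorphic. If $U_{(1)}=0$, there are only finitely many up to isomorphism, and they all have the graded dimension of $U$.
\end{cor}
\pf
The group $\Aut(U)$ is algebraic \cite{DG}. Since $U$ is purely even, the tensor subcategory generated by the $\VV_{(n)}$ is $\Rep G$ for a closed subgroup $G$ of $\Aut(U)$. Composing with the restriction functor and using Theorem \ref{main}, we obtain the first assertion.

By \cite[Theorem 1.1]{Ha} and \cite{DG}, every derivation of $U$ annihilating $\omega$ is the zero mode of an element of $U_{(1)}$. So $\Aut(U)$ is finite when $U_{(1)}=0$. A fusion category has finitely many fiber functors up to isomorphism, and they preserve Frobenius--Perron dimensions \cite{ENO}.
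\epf

The situation changes when there are currents. Let $X_j$ be the irreducible $SL_2$-module of dimension $j+1$. Let $E$ be a nondegenerate bilinear form on $\C^n$ with $\mathrm{tr}(E^tE^{-1})=-2$, and let $e\in\C^n\otimes\C^n$ be the inverse tensor. By \cite{B1}, there is a fiber functor $F_E$ on $\Rep SL_2$ taking $X_1$ to $\C^n$ and the invariant form on $X_1$ to $E$. It takes the flip on $X_1\otimes X_1$ to
\begin{equation}\label{flip}
x\otimes y\mapsto x\otimes y+E(x,y)e.
\end{equation}
The space $F_E(X_2)$ is the kernel of $E$ on $\C^n\otimes\C^n$.

We take $n=2r\geq4$ and let $E$ be block diagonal, with the blocks
$$\begin{pmatrix}0&1\\ \lambda_i&0\end{pmatrix},\qquad
\sum_{i=1}^r(\lambda_i+\lambda_i^{-1})=-2.$$
Let $U$ be the vertex operator algebra of the $E_8$ lattice $\Lambda$. It is holomorphic \cite{DLM}. Let $SL_2$ act on $U$ through the subgroup attached to a root $\beta$, and put $V_E=F_E(U)$.

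\begin{thm}
The algebras $V_E$ are holomorphic of central charge $8$ and have the following properties:
\begin{enumerate}
\item $\dim(V_E)_{(1)}=n^2+56n+132$. For each even $n\geq4$, there are uncountably many nonisomorphic $V_E$.
\item Let $Z(\tau)=\mathrm{Tr}_{V_E}e^{2\pi i\tau(L(0)-1/3)}$, and define $s>0$ by $2\cosh s=n$. Then $Z(it)/Z(i/t)\sim e^{s^2/2\pi t}$ as $t\to0^+$. In particular, $Z(-1/\tau)$ is not a multiple of $Z(\tau)$.
\item $\hat H^1_\infty(V_E,V_E)\neq\hat Z^1_\infty(V_E,V_E)$, in the notation of \cite{HQ}.
\end{enumerate}
\end{thm}
\pf
The algebra $V=V_E$ is holomorphic by Theorem \ref{main}. The decomposition of $\mathfrak e_8$ under $\mathfrak e_7\oplus\mathfrak{sl}_2$ gives
\begin{equation}\label{v1}
V_{(1)}=\mathfrak e_7\oplus(\C^{56}\otimes\C^n)\oplus F_E(X_2).
\end{equation}
Its dimension is $133+56n+(n^2-1)$.

The summands in (\ref{v1}) are orthogonal for $B$. On the middle one, $B$ is the tensor product of a symplectic form and $E$. Hence the numbers $-\lambda_i^{\pm1}$ are eigenvalues of $\nu$ on $V_{(1)}$. The finite set of eigenvalues of $\nu$ on $V_{(1)}$ is an isomorphism invariant of $V$, and $\lambda_1$ can be any nonzero number. This proves Part 1.

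By the Clebsch--Gordan rule, $\dim F_E(X_j)$ is the trace of $\mathrm{diag}(e^s,e^{-s})$ on $X_j$. Poisson summation then gives
$$Z(it)=\eta(it)^{-8}\sum_{\alpha\in\Lambda}e^{-\pi t(\alpha,\alpha)+s(\alpha,\beta)}
=e^{s^2/2\pi t}\,\eta(i/t)^{-8}\sum_{\alpha\in\Lambda}e^{-\pi(\alpha,\alpha)/t+is(\alpha,\beta)/t}.$$
As $t\to0^+$, the last sum tends to $1$ and $Z(i/t)\sim\eta(i/t)^{-8}$. This proves Part 2.

For Part 3, recall from \cite{HQ} that $\hat H^1_\infty(V,V)$ is the space of derivations modulo inner derivations. The inner derivations vanish, since $V_{(0)}=\C\one$. The subspace $\hat Z^1_\infty(V,V)$ consists of the modes $w_0$ of those $w\in V_{(1)}$ for which
\begin{equation}\label{poly}
e^{xD}Y(v,-x)w-Y(w,x)v\in V[x,x^{-1}]\qquad(v\in V).
\end{equation}
We show that every such $w$ lies in $\mathfrak e_7$.

Let $v$ be homogeneous and write $R(v\otimes w)-w\otimes v=\sum_ia^i\otimes b^i$, with $a^i\in V_{(1)}$. The series in (\ref{poly}) is $f(x)=\sum_iY(a^i,x)b^i$. For all large $j$, the operator $L(j)$ annihilates $f(x)$ and the $b^i$. So (\ref{vir}) gives $xf'(x)+(j+1)f(x)=0$ for all large $j$, and $f=0$. By Lemma \ref{inj}, $R(v\otimes w)=w\otimes v$ for all $v$.

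By its uniqueness, $R$ is the image under $F_E$ of the flip of $U\otimes U$. Let $y\in\C^n$ be any contraction with $(\C^{56})^*$ of the middle component of $w$ in (\ref{v1}). Let $h\in F_E(X_2)$ be the last component. Taking $v$ in the middle summand and using (\ref{flip}), we obtain for every $x\in\C^n$
$$x\otimes y-y\otimes x\in\C e,\qquad x\otimes h-h\otimes x=e\otimes p+q\otimes e,$$
where $p,q\in\C^n$ depend on $x$. The tensor $e$ has rank $n>2$, so the first relation gives $y=0$.

In the second relation, take $x\neq0$ and contract the first and third factors with functionals $\phi$ and $\psi$ vanishing on $x$. We get
$$\psi(p)(\phi\otimes1)e+\phi(q)(1\otimes\psi)e=0.$$
These functionals form a space of dimension $n-1\geq2$ and $e$ is nondegenerate, so $p,q\in\C x$. The second relation then gives $h\in\C e+\C\,x\otimes x$. Apply this to two linearly independent vectors $x$ and use $n>2$ again. We find that $h\in\C e$. Since $E(h)=0$ and $E(e)=-2$, we have $h=0$. Thus $w\in\mathfrak e_7$, and $w_0$ vanishes on the summand $F_E(X_2)$ of (\ref{v1}).

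On the other hand, the matrices equal to $\mathrm{diag}(\zeta,\zeta^{-1})$ on the first block and to the identity on the others preserve $E$. They define monoidal automorphisms of $F_E$, and hence a one-parameter group of automorphisms of $V$. Let $x_1$ be the first basis vector of $\C^n$. Then $x_1\otimes x_1$ lies in $F_E(X_2)$, and the generator of this group multiplies it by $2$. So this generator is a derivation that does not lie in $\hat Z^1_\infty(V,V)$.
\epf

By Remark \ref{hq}, every left $V_E$-module is completely reducible. Thus reductivity determines these algebras up to a change of fiber functor, but modular invariance and the equality $\hat H^1_\infty(V,V)=\hat Z^1_\infty(V,V)$ depend on the fiber functor chosen.

\end{document}
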